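\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Universal normal forms and optimal exponents\\ for deformations of Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Arsie and Lorenzoni proved that a deformation of an exact semisimple Poisson pencil with polynomial central invariants of degree $m$ can be normalized so that its term of order $\ep^{2k}$ has degree at most $km$ along the Liouville vector field. They proved a parallel statement for homogeneous pencils. We remove the assumptions on the central invariants: an explicit recursion gives, for arbitrary smooth central invariants, a single normal form that inherits exactness and homogeneity together.

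We then study the optimality of the bound. For scalar pencils, and for a larger class that we call split, $km$ can be lowered to $k(m-1)+1$, and this is sharp at every order. For every other exact pencil and generic central invariants the growth rate $m$ cannot be lowered. Finally, we construct a right inverse of the Arsie--Lorenzoni map from polynomial to constant central invariants.

\section{Introduction}
In the approach of Dubrovin and Zhang \cite{DZ}, an integrable hierarchy with $n$ components is encoded by a Poisson pencil
$$\Pi_\la=\om_\la+\sum_{r\ge1}\ep^r\big(P_2^{(r)}-\la P_1^{(r)}\big),\qquad \om_\la=\om_2-\la\om_1,$$
considered up to Miura transformations. Here $\om_\la$ is of hydrodynamic type and $P_a^{(r)}$ contains $r+1$ derivatives in $x$. If $\om_\la$ is semisimple, with canonical coordinates $u^i$, the class of $\Pi_\la$ is determined by the central invariants $c=(c_1(u^1),\dots,c_n(u^n))$ \cite{LZ,DLZ,CKS}. Every class contains a \emph{reduced} pencil, that is, one of the form
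\begin{equation}\label{reduced}
\Pi_\la=\om_\la+\sum_{k\ge1}\ep^{2k}P^{(2k)}.
\end{equation}

Arsie and Lorenzoni \cite{AL} asked which properties of $\om_\la$ pass to all the terms of \eqref{reduced}. They treated two cases.
\begin{enumerate}
\item The pencil is \emph{exact}: $\Lie_e\om_1=0$ and $\Lie_e\om_2=\om_1$. Let $\deg_eP$ be the least $N$ with $\Lie_e^{N+1}P=0$, and put $\deg_e0=-\infty$. Their main theorem says that if the $c_i$ are polynomials of degree at most $m$, then the class contains a reduced pencil with
\begin{equation}\label{ALbound}
\deg_eP^{(2k)}\le km,\qquad k=1,2,\dots
\end{equation}
We call any such pencil a \emph{normal form} (unlike \cite{AL}, we do not prescribe the representative $P^{(2)}$). They deduce that
\begin{equation}\label{T}
T(\Pi_\la)=\om_\la+\sum_{k\ge1}\ep^{2k}\frac{\Lie_e^{km}P^{(2k)}}{(km)!}
\end{equation}
is a Poisson pencil with constant central invariants. They ask for an extension of $T$ to other central invariants, and for maps in the opposite direction.
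\item The pencil is \emph{homogeneous}: $\Lie_E\om_1=(d-2)\om_1$ and $\Lie_E\om_2=(d-1)\om_2$, where $E=\sum u^i\p_i$. If all the $c_i$ are homogeneous of one degree $D$, they obtain a reduced pencil with $\Lie_EP^{(2k)}=[(k+1)(d-1)+kD]P^{(2k)}$.
\end{enumerate}
The case $m=0$ is due to Falqui and Lorenzoni \cite{FL}. Later, Carlet, Posthuma and Shadrin \cite{CPS} showed by a cohomological argument that every $c$ is realized by a deformation. Liu, Wang and Zhang \cite{LWZ} showed that a deformation of a conformal pencil remains conformal exactly when the $c_i$ are suitable powers of the $u^i$. As far as we know, \eqref{ALbound} has been neither improved nor shown to be sharp, and for general $c$ explicit deformations are available only to low order (see \cite{AL2}).

We prove three groups of results.

\emph{Arbitrary central invariants.} For every semisimple $\om_\la$ and every smooth $c$ we construct an explicit reduced pencil $\Pi_\la[c]$ with $P^{(2k)}=\cP_k(c,\dots,c)$, where $\cP_k$ is a universal $k$-linear differential operator (Theorem \ref{universal}). Whenever $e$ or $E$ exists,
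\begin{align*}
\Lie_eP^{(2k)}&=k\,\cP_k(c',c,\dots,c),\\
\Lie_EP^{(2k)}&=k\,\cP_k(uc',c,\dots,c)+(k+1)(d-1)P^{(2k)}.
\end{align*}
Both theorems of \cite{AL} are special cases, and they now hold for the same representative. A variant inherits every point symmetry of the pencil that is compatible with $c$ (Theorem \ref{allsym}).

\emph{The optimal exponent.} For $m\ge1$, the best bound in \eqref{ALbound} that depends only on $n$, $m$ and $k$ is $k(m-1)+1$ if $n=1$, and $km$ if $n\ge2$ (Theorem \ref{rkdv}). For an individual exact pencil there is a dichotomy (Theorem \ref{dichotomy}). If the pencil is split, in the sense of Section \ref{sec2}, the bound drops to $k(m-1)+1$. If it is not, then for generic $c$ no bound $\sigma k+\rho$ with $\sigma<m$ is possible.

\emph{The inverse problem.} Every normal form with constant central invariants is the image under $T$ of a normal form with polynomial ones, whose lower coefficients can be prescribed freely (Theorem \ref{inverse}).

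The method is to identify the pencil near each point $\la=u^i$ with the sum of a Virasoro bracket and a constant bracket, and to glue these models by a Birkhoff factorization in $\la$. Several ingredients come from elsewhere. Flat coordinates depending on $\la$, and the comparison with KdV at $\la=u^i$, are used for Frobenius manifolds in \cite{DZ,Gi}. Multivectors depending on $\la$ appear in \cite{LZ2}, and a dispersion coefficient depending on $\la$ in \cite{AF}. The factorization recursion is the one familiar from renormalization \cite{CK}. One lower bound uses the Lie algebra on the kernel of a bracket of the pencil, as in \cite{BI}.

Sections \ref{sec2} and \ref{sec3} set up the local model, and Section \ref{sec4} contains the gluing. Exact pencils are treated in Section \ref{sec5} and homogeneous ones in Section \ref{sec6}. Section \ref{sec7} says what remains open.

\section{The dispersionless case}\label{sec2}
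In canonical coordinates the flat contravariant metric of $\om_\la$ is
$$g_\la^{ij}=z_if^i(u)\delta_{ij},\qquad z_i=u^i-\la.$$
We work on a product $U$ of pairwise disjoint open intervals $I_i\ni u^i$, on which the $f^i$ do not vanish, and we put $\cO=C^\infty(U)$. There is no summation convention. The derivatives $\p_j=\p/\p u^j$, $d$ and $\p_x$ are taken at fixed $\la$. Let $\mathcal R$ be the ring generated over $\mathbb Q$ by the $u^j-u^l$ ($j\ne l$), the $f^j$, their inverses, and the derivatives of the $f^j$. If the pencil is exact, then $e=\sum\p_i$ and $e(f^i)=0$ \cite{FL}, so $e$ annihilates $\mathcal R$.

Bivectors are written as skew-adjoint matrix differential operators, and the degree of a multivector counts $x$-derivatives. For a vector field $X$ with Fr\'echet derivative $X'$,
$$\Lie_XP=X(P)-X'P-PX'^\dagger .$$
A Miura transformation acts as $\exp(X):=\exp(\Lie_X)$, where $X=\sum_{r\ge1}\ep^rX_r$ and $\deg X_r=r$.

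These operations make sense with coefficients in the rings
$$K_i=\cO((z_i)),\quad K_i^+=\cO[[z_i]],\quad K=\prod_iK_i,\quad K^+=\prod_iK_i^+,$$
where $\p_jz_i=\delta_{ij}$. Let $K^-=\bigoplus_iz_i^{-1}\cO[z_i^{-1}]$ be the ring of rational functions of $\la$ with poles at the $u^i$ that vanish at infinity. We embed it in $K$ by its $n$ Laurent expansions. By partial fractions,
\begin{equation}\label{splitK}
K=K^+\oplus K^-.
\end{equation}
Both summands are stable under products and under the $\p_j$. The projections $(\cdot)_\pm$ are $\cO$-linear, so their action on vector fields can be computed in any coordinates on $U$.

\begin{lemma}\label{period}
There is a unique $w_i\in K_i^+$, equal to $z_i$ times a unit, such that
\begin{equation}\label{eik}
g_\la(dw_i,dw_i)=w_i.
\end{equation}
Its coefficients are universal elements of $\mathcal R$, and $w_i=z_i/f^i+O(z_i^2)$. Locally on $U$ there are $t^2,\dots,t^n\in K_i^+$ such that $(w_i,t^2,\dots,t^n)$ has invertible Jacobian and, in these coordinates,
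\begin{equation}\label{darboux}
\om_\la={\rm diag}\big(w_i\p_x+\tfrac12w_{i,x},\ \pm\p_x,\dots,\pm\p_x\big).
\end{equation}
The first coordinate vector field is $v_i=g_\la(dw_i,\cdot)/w_i$.
\end{lemma}
\begin{proof}
Write $w_i=\sum_{r\ge1}w_{i,r}z_i^r$. The coefficient of $z_i$ in \eqref{eik} gives $w_{i,1}=1/f^i$. For $r\ge2$, the coefficient of $z_i^r$ expresses $(2r-1)w_{i,r}$ through the earlier coefficients and their derivatives. This proves the first two statements.

Now regard $\la\in I_i$ as a parameter and set $u^i=\la+y^2$. The covariant metric becomes
$$\frac{4\,dy^2}{f^i}+\sum_{j\ne i}\frac{(du^j)^2}{z_jf^j}.$$
It is smooth, nondegenerate and flat across $y=0$, and $y\mapsto-y$ is an isometry. In flat coordinates this isometry is the orthogonal reflection in a hyperplane. So there are local orthonormal flat coordinates $\phi,t^2,\dots,t^n$, smooth in $\la$, with $\phi$ odd and the $t^\alpha$ even in $y$. The even function $w=\pm\phi^2/4$, with the sign of $f^i$, satisfies \eqref{eik} and gives \eqref{darboux}.

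Substituting $\la=u^i-y^2$ and expanding in $y^2=z_i$ turns even functions into elements of $K_i^+$, compatibly with the $\p_j$. At $z_i=0$ we have $dw=du^i/f^i$, and the $t^\alpha$ are coordinates on $y=0$. Hence the Jacobian is invertible, and $w=w_i$ by uniqueness. The formula for $v_i$ follows from \eqref{darboux}.
\end{proof}

\paragraph{The $r$-KdV-CH pencil.} Let
\begin{equation}\label{rk}
\mathsf p(\la)=\prod_j(\la-u^j)=\la^n+y^1\la^{n-1}+\dots+y^n,\qquad f^i=1/\mathsf p'(u^i).
\end{equation}
Up to a constant factor, this is the dispersionless limit of the first two brackets of the $r$-KdV-CH hierarchy with $r=n$ \cite{AF,CLZ}. These brackets are polynomial in the $y^j$. The pencil is exact, and homogeneous with $d=1-n$. From $\sum_jf^j/(\la-u^j)=1/\mathsf p$ we get, for every $i$,
\begin{equation}\label{rkw}
w_i=-\mathsf p(\la),\qquad v_i=\sum_jf^j\p_j=-\p/\p y^n .
\end{equation}

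\paragraph{Split pencils.} We call $\om_\la$ \emph{split} if $w_i=z_i/f^i$ for all $i$, and $g_\la(dw_i,dw_j)=0$ for $i\ne j$. Equivalently, the functions $2\sqrt{z_i/f^i}$ are orthonormal flat coordinates of $g_\la$. Pencils with constant $f^i$ are split, and in particular so are all exact scalar pencils. Another exact split pencil is given by $n=2$ and $f^1=-f^2=(u^1-u^2)^2$.

\section{Central invariants}\label{sec3}
In a deformation $\Pi_\la$, set the $x$-derivatives of $u$ to zero and replace $\p_x$ by $p$. The result is the \emph{symbol} $p\,\pi(\la,q)$, where $q=\ep p$ and $\pi=g_\la+O(q)$. The roots of $\det\pi=0$ are series
$$\la_i=u^i+3f^ic_i(u^i)q^2+O(q^3),$$
and this formula defines the central invariants \cite{DLZ,DLZ2}. We use the following known facts.
\begin{itemize}
\item[(F1)] A vector field of positive degree that preserves $\om_1$ is Hamiltonian. A bivector $R$ of degree at least $2$ with $[\om_1,R]=0$ has the form $\Lie_Y\om_1$. Semisimplicity is not needed here \cite{G,DMS,DZ}.
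\item[(F2)] Two deformations of $\om_\la$ are Miura equivalent if and only if their central invariants coincide \cite{LZ,DLZ}.
\item[(F3)] A vector field of degree at least $2$ that preserves $\om_1$ and $\om_2$ is zero \cite{DLZ,DLZ3}.
\end{itemize}

Suppose that a Miura transformation $M$ relates two bivectors, or two pencils, that are even in $\ep$. Then so does the even transformation
\begin{equation}\label{even}
M\,(M^{-1}\bar M)^{1/2},
\end{equation}
where the bar changes the sign of $\ep$. Indeed, $N=M^{-1}\bar M$ fixes the source, hence so does $N^{1/2}=\exp(\frac12\log N)$. Evenness follows from $\bar N=N^{-1}$.

\begin{lemma}\label{scalar}
Let $\varpi=w\p_x+\frac12w_x$. There are total derivatives $F_k\in\p_x\mathbb Q[w^{\pm1},w_x,w_{xx},\dots]$ of degree $2k$, with $F_k(\mu w)=\mu^{1-k}F_k(w)$ for constant $\mu$, such that
$$\exp\Big(\sum_{k\ge1}h^kF_k\Big)\varpi=\varpi+h\p_x^3.$$
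\end{lemma}
\begin{proof}
In the variable $\phi=2\sqrt w$ we have $\varpi=\p_x$. The classical Miura map $\tilde w=w+\beta\p_x\sqrt w$ therefore takes $\varpi$ to
$$\tfrac14(\phi+\beta\p_x)\p_x(\phi-\beta\p_x)=\tilde w\p_x+\tfrac12\tilde w_x-\tfrac14\beta^2\p_x^3.$$
Consider the series of vector fields whose $\beta^r$-term lies in $\p_x\mathbb Q[w^{\pm1/2},w_x,\dots]$, has degree $r$, and is homogeneous of weight $1-r/2$ under scaling of $w$. They form a Lie algebra. By induction on $r$, it contains the logarithm of the Miura map. Apply \eqref{even} with $\beta$ in place of $\ep$, and put $h=-\beta^2/4$. For even $r$, homogeneity forces integer powers of $w$.
\end{proof}

We fix the $F_k$ produced by this proof; the first is $F_1=-\frac12\p_x^2\log w$. For $c_i\in C^\infty(I_i)$, let $c_i(\la)\in K_i^+$ be the series $\sum_sc_i^{(s)}(u^i)(-z_i)^s/s!$. It is annihilated by all the $\p_j$. Define a vector field with coefficients in $K_i$ by
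\begin{equation}\label{Xi}
X^{(i)}=\sum_{k\ge1}\big(3\ep^2c_i(\la)\big)^kF_k(w_i)\,v_i .
\end{equation}
By Lemmas \ref{period} and \ref{scalar},
\begin{equation}\label{model}
\exp(X^{(i)})\om_\la=\om_\la+3\ep^2c_i(\la)\,v_i\,\p_x^3\,v_i^T .
\end{equation}
Although $X^{(i)}$ has poles, the right side has coefficients in $K_i^+$. This is our local model.

\begin{lemma}\label{disp}
If a deformation of $\om_\la$ is obtained from \eqref{model} by a Miura transformation with coefficients in $K_i^+$, then its root $\la_i$ solves $w_i+3c_i(\la)q^2=0$. Hence
\begin{equation}\label{lagrange}
\la_i=u^i+\sum_{k\ge1}\frac{(3q^2)^k}{k}\Res_{\la=u^i}\Big(\frac{c_i(\la)}{-w_i}\Big)^k,
\end{equation}
and its $i$-th central invariant is $c_i$.
\end{lemma}
\begin{proof}
Vector fields of positive degree vanish on constant loops. So a Miura transformation replaces $\pi$ by $L(q)\pi L(-q)^T$, with $L=1+O(q)$. By \eqref{darboux} and \eqref{model}, $\det\pi$ equals $w_i+3c_i(\la)q^2$ times a unit of $\cO[[z_i,q]]$. Lagrange inversion gives \eqref{lagrange}, and the term $k=1$ is $3f^ic_iq^2$.
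\end{proof}

\section{A universal deformation}\label{sec4}
Regard $X=(X^{(1)},\dots,X^{(n)})=\sum\ep^{2k}X_k$ as one vector field with coefficients in $K$. By \eqref{splitK} there are unique $Y^\pm=\sum_{k\ge1}\ep^{2k}Y_k^\pm$, with coefficients in $K^\pm$, such that
\begin{equation}\label{birk}
\exp(Y^+)\exp(X)=\exp(Y^-).
\end{equation}
Explicitly, let $C_k$ be the coefficient of $\ep^{2k}$ in the Campbell--Hausdorff series of $\sum_{j<k}\ep^{2j}Y_j^+$ and $X$. Then $Y_k^+=-(C_k)_+$ and $Y_k^-=(C_k)_-$. For instance, $C_1=X_1$ and $C_2=X_2-\frac12[(X_1)_+,X_1]$. Put
\begin{equation}\label{formula}
B_k=\sum_i\Res_{\la=u^i}C_k,\qquad
\Pi_\la[c]=\om_\la-\sum_{k\ge1}\ep^{2k}\Lie_{B_k}\om_1 .
\end{equation}

\begin{theorem}\label{universal}
For every semisimple $\om_\la$ and every smooth $c$, formula \eqref{formula} defines a reduced Poisson pencil with central invariants $c$. Its term of order $\ep^{2k}$ is $\cP_k(c,\dots,c)$, where $\cP_k$ is a symmetric $k$-linear differential operator whose coefficients are universal elements of $\mathcal R$.

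If $V$ is a vector field on $U$ with $\Lie_V\om_1\in\R\om_1$ and $\Lie_V\om_2-\kappa\om_2\in\R\om_1$, then
\begin{equation}\label{equiv}
\Lie_V\cP_k(c^1,\dots,c^k)=(k+1)\kappa\,\cP_k(c^1,\dots,c^k)+\sum_{j=1}^k\cP_k(c^1,\dots,V(c^j),\dots,c^k).
\end{equation}
\end{theorem}
\begin{proof}
The bivector $\exp(Y^-)\om_\la$ is Poisson, and each of its terms is rational in $\la$. At infinity $Y_k^-=B_k/\la+O(\la^{-2})$. Hence $\exp(Y^-)\om_\la-\Pi_\la[c]$ has coefficients in $K^-$. By \eqref{birk} and \eqref{model} it also has coefficients in $K^+$, so it vanishes:
$$\Pi_\la[c]=\exp(Y^-)\om_\la=\exp(Y^+)\exp(X)\om_\la .$$
The first equality shows that $\Pi_\la[c]$ is a Poisson pencil. The second, with Lemma \ref{disp}, gives its central invariants. The coefficients of $X_k$ are homogeneous polynomials of degree $k$ over $\mathcal R$ in the $c_i^{(s)}$. The recursion preserves this property, which gives $\cP_k$.

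Next, change the basis of the pencil:
\begin{equation}\label{basis}
\tilde\om_2=\alpha\om_2+\beta\om_1,\qquad\tilde\om_1=\gamma\om_2+\delta\om_1,\qquad
\tilde c_i=\frac{\gamma u^i+\delta}{\alpha\delta-\beta\gamma}\,c_i,
\end{equation}
where $\gamma u^i+\delta\ne0$ on $U$. The last formula, an equality of functions on $U$, is the transformation law of the central invariants \cite{DLZ,DLZ2}. Put $\tilde\la=(\alpha\la+\beta)/(\gamma\la+\delta)$ and $\mu=(\alpha\delta-\beta\gamma)/(\gamma\la+\delta)$. Then $\tilde\om_{\tilde\la}=\mu\om_\la$, and therefore
$$\tilde w_i=w_i/\mu,\qquad\tilde v_i=\mu v_i,\qquad\tilde c_i(\tilde\la)=c_i(\la)/\mu .$$
By the homogeneity of $F_k$, \emph{the vector field $X$ does not change}. The rings $K^+$ and $\cO\oplus K^-$ do not change either.

If $\gamma=0$, then $K^-$ is also unchanged, hence so is $Y^-$, and the whole pencil is multiplied by $\mu=\alpha$. Since $\tilde c=c/\alpha$, this says that $\tilde\cP_k=\alpha^{k+1}\cP_k$. The local flow $\varphi_t$ of $V$ changes the basis in this way, with $\alpha={\rm e}^{\kappa t}$. The construction is local and independent of coordinates, so
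$$\varphi_t^*\cP_k(c^1,\dots,c^k)={\rm e}^{(k+1)\kappa t}\,\cP_k(\varphi_t^*c^1,\dots,\varphi_t^*c^k).$$
Differentiating at $t=0$ gives \eqref{equiv}.
\end{proof}

The proof uses no cohomology, so it also gives another proof of the existence theorem of \cite{CPS}. By (F2), Lemma \ref{disp} now applies to every deformation. In a reduced pencil, let $A_k$ be the coefficient of $\p_x^{2k+1}$ in $P^{(2k)}$. The $\la_i$ are the eigenvalues of $g_1^{-1}(g_2+\sum q^{2k}A_k)$, where $g_a$ is the metric of $\om_a$. Thus, \emph{for every reduced pencil with central invariants $c$},
\begin{equation}\label{trace}
S_k:={\rm Tr}\,g_1^{-1}A_k=\frac{3^k}{k}\sum_i\Res_{\la=u^i}\Big(\frac{c_i(\la)}{-w_i}\Big)^k .
\end{equation}

If both brackets are allowed to deform, symmetries that move the line $\R\om_1$ are inherited too.

\begin{theorem}\label{allsym}
For every $c$ there is a deformation $P_2-\la P_1$ with central invariants $c$ and the following property. Let $\varphi$ be any local diffeomorphism of $U$ that pulls $(\om_1,\om_2,c)$ back to data of the form \eqref{basis}. Then $\varphi^*P_2=\alpha P_2+\beta P_1$ and $\varphi^*P_1=\gamma P_2+\delta P_1$.
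\end{theorem}
\begin{proof}
Under \eqref{basis}, the local parameter $w_i/\p_iw_i=z_i+O(z_i^2)$ is multiplied by an element of $\cO$. So the constant term of a series expanded in this parameter does not depend on the basis. Let $K^0\subset\cO\oplus K^-$ consist of the functions whose $n$ constant terms add up to zero. Then $K=K^+\oplus K^0$ as $\cO$-modules. The same recursion solves \eqref{birk} uniquely with $Y^-$ replaced by a vector field $Y^0$ with coefficients in $K^0$.

The coefficients of $\exp(Y^0)\om_\la$ lie both in $K^+$ and in $\la\cO\oplus\cO\oplus K^-$. They are therefore linear in $\la$. By Lemma \ref{disp}, the central invariants of this pencil are $c$. Finally, $Y^0$ does not depend on the basis, on the coordinates, or on the numbering of the $u^i$. Hence $\varphi^*Y^0=Y^0$, which is the claim.
\end{proof}

The hypothesis on $c$ is necessary, by the transformation law \eqref{basis}.

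\section{Deformations of exact Poisson pencils}\label{sec5}
In this section $\om_\la$ is exact. For a finite set $M\subset\C$, let $kM$ be the set of sums of $k$ elements of $M$.

\begin{theorem}\label{exact}
For arbitrary central invariants,
\begin{equation}\label{leib}
\Lie_e\cP_k(c^1,\dots,c^k)=\sum_j\cP_k(c^1,\dots,(c^j)',\dots,c^k).
\end{equation}
Suppose that $c_i=\sum_{\mu\in M}c_{i,\mu}(u^i){\rm e}^{\mu u^i}$, with polynomials $c_{i,\mu}$ of degree at most $m$. Then the terms of $\Pi_\la[c]$ satisfy
$$\prod_{\nu\in kM}(\Lie_e-\nu)^{km+1}P^{(2k)}=0.$$
Conversely, if a nonzero polynomial in $\Lie_e$ annihilates $P^{(2)}$ in some reduced pencil, then the $c_i$ are exponential polynomials.
\end{theorem}
\begin{proof}
Formula \eqref{leib} is \eqref{equiv} with $\kappa=0$. The second statement follows by multilinearity and the Leibniz rule. For the converse, $c_i=A_1^{ii}/(3(f^i)^2)$, so the same polynomial in $d/du^i$ annihilates $c_i$.
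\end{proof}

The case $M=\{0\}$ is \eqref{ALbound}. From now on the $c_i$ are polynomials of maximal degree $m$,
$$c_i=a_i(u^i)^m+\text{lower terms},\qquad a=(a_1,\dots,a_n)\ne0.$$
Let $\nu_k$ be the least value of $\deg_eP^{(2k)}$ over all reduced pencils with these central invariants. Since $e(f^i)=0$, we have
\begin{equation}\label{lower}
\nu_k\ge\deg_eS_k.
\end{equation}

\paragraph{The $r$-KdV-CH pencil.} We begin with the main example of \cite{AL}. It includes, up to a constant factor, all exact scalar pencils.

\begin{theorem}\label{rkdv}
Let $\om_\la$ be given by \eqref{rk}.
\begin{enumerate}
\item[(a)] Suppose that $c_1,\dots,c_n$ are the same polynomial. Then $\Pi_\la[c]$ satisfies
$$\deg_eP^{(2k)}\le k(m-n)+n.$$
If $m\ge n$, then $\nu_k\ge k(m-n)+1$.
\item[(b)] Otherwise, let $l=\max\deg(c_i-c_j)$ and let $(k-1)n\ge m-l$. If $l=m$, assume that the numbers $a_i^k$ are not all equal. Then $\nu_k=(k-1)m+l$, and $\Pi_\la[c]$ attains this value.
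\end{enumerate}
In particular, for $n=1$ and $m\ge1$ we have $\nu_k=k(m-1)+1$ for all $k$. For $n\ge2$ and $|a_1|\ne|a_2|$ we have $\nu_k=km$ for all $k$.
\end{theorem}
\begin{proof}
(a) By \eqref{rkw}, in the coordinates $y^j$ the coefficients of $X$ lie in the subring $\R[y,\la,1/\mathsf p]$ of $K$. Division by the monic polynomial $\mathsf p$ shows that the projections $(\cdot)_\pm$ preserve this ring. So $B_k$ and $P^{(2k)}$ are polynomial in the $y^j$ and their $x$-derivatives. By polarization, so is $\cP_k(u^{m_1},\dots,u^{m_k})$, where $u^s$ stands for $((u^1)^s,\dots,(u^n)^s)$.

By \eqref{equiv}, this bivector has weight $\sum m_j-(k+1)n$ under $E=\sum jy^j\p/\p y^j$. The field $e$ is polynomial in $y$, and $\Lie_e$ lowers weights by one. A nonzero polynomial bivector has weight at least $-2n$. This gives the upper bound.

By \eqref{trace}, $S_k=\frac{3^k}k\sum_i\Res_{\la=u^i}c_1^k/\mathsf p^k$ is a polynomial in $u$. On the line $u^1=\dots=u^n=t$ it is a nonzero multiple of the $(kn-1)$-th derivative of $c_1(t)^k$. This line is an orbit of $e$, so \eqref{lower} gives the lower bound.

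(b) Write $c_i=c_1+(c_i-c_1)$ and expand $\cP_k$. By (a) and \eqref{leib},
$$\deg_eP^{(2k)}\le\max\{k(m-n)+n,\ (k-1)m+l\}=(k-1)m+l.$$
Now $S_k$ is rational in $u$. Near a generic point of the hyperplane $u^i=u^j$ it differs from $\frac{3^k}k\Res_{\la=u^i}(c_i^k-c_j^k)/\mathsf p^k$ by a regular function. Hence the restriction of $(u^i-u^j)^{2k-1}S_k$ to this hyperplane is
$$\frac{3^k}k\binom{-k}{k-1}\,(c_i^k-c_j^k)(u^i)\prod_{s\ne i,j}(u^i-u^s)^{-k}.$$
As $e$ is tangent to the hyperplane, $\deg_eS_k\ge\deg(c_i^k-c_j^k)$. For a suitable pair $i,j$ this degree is $(k-1)m+l$.
\end{proof}

The $r$-KdV-CH hierarchy itself has equal central invariants with $m\le n$. Part (a) then replaces $km$ by the constant $n$. For the two-component Camassa--Holm pencil it gives a reduced form with $\Lie_e^3P^{(2k)}=0$ at all orders, a property that fails for the representative examined in \cite{AL}.

\paragraph{Arbitrary exact pencils.} We say that a statement holds for \emph{generic} $a$ if it holds outside a countable union of proper algebraic subsets of $\R^n$, depending only on $\om_\la$.

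\begin{theorem}\label{dichotomy}
Let $\om_\la$ be exact and semisimple, and let $m\ge1$.
\begin{enumerate}
\item[(a)] If $\om_\la$ is split, there is a reduced pencil with central invariants $c$ and
$$\deg_eP^{(2k)}\le k(m-1)+1,\qquad k=1,2,\dots$$
For generic $a$ we have $\nu_k=k(m-1)+1$ for every $k$.
\item[(b)] If $\om_\la$ is not split and $a$ is generic, then no reduced pencil with central invariants $c$ satisfies
\begin{equation}\label{slope}
\deg_eP^{(2k)}\le\sigma k+\rho,\qquad k=1,2,\dots,
\end{equation}
with constants $\sigma<m$ and $\rho$. Moreover, every normal form has $\deg_eP^{(2k)}=km$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

Theorem \ref{rkdv}(a) shows that genericity cannot be omitted in (b).

\begin{proof}[Proof of (a)]
Here $S_k=\frac{3^k}{k!}\sum_i(f^i)^k(c_i^k)^{(k-1)}$. This has $e$-degree $k(m-1)+1$ unless $\sum_i(a_if^i)^k\equiv0$, which gives the lower bound. For the upper bound we transplant $n$ scalar pencils, rescaling $\p_x$ differently in each. This is a variant of a reciprocal transformation (see \cite{LSV} for the usual ones).

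\emph{Step 1: the dispersionless pencil.} Let $H_i=(f^i)^{-1/2}$, which may be imaginary. Put
$$H={\rm diag}(H_i),\qquad Z={\rm diag}(z_i),\qquad\Gamma_{ij}=\p_jH_i/H_j,\qquad O=1+2Z^{1/2}\Gamma Z^{1/2}.$$
The orthonormal flat coordinates $2z_i^{1/2}H_i$ have Jacobian $OZ^{-1/2}H$. So $O$ is orthogonal, and
\begin{equation}\label{orth}
\Gamma+\Gamma^T=-2\Gamma Z\Gamma^T=-2\Gamma^TZ\Gamma,\qquad H\om_\la H=Z^{1/2}O^T\p_x\,OZ^{1/2}.
\end{equation}
The expression $R_{ijk}=(\p_k\Gamma_{ij}-\Gamma_{ik}\Gamma_{kj})/H_k$ is symmetric in $j,k$, because $\p_j\p_kH_i$ is. Differentiating $\Gamma+\Gamma^T+2\Gamma^TZ\Gamma=0$ shows that $\sum_i(1+2\Gamma^TZ)_{li}R_{ijk}$ is skew in $l,j$. A tensor with these two symmetries vanishes, and $1+2\Gamma^TZ=Z^{-1/2}O^TZ^{1/2}$ is invertible. Therefore
\begin{equation}\label{riccati}
\Gamma_x=\Gamma Z_x\Gamma.
\end{equation}

Write $\langle\psi\rangle$ for the diagonal matrix of a column $\psi$, and introduce the operators
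$$\cD=H^{-1}\p_x,\qquad\cN=\p_x^{-1}\Gamma H,\qquad\cL=1-\langle\cD u\rangle\cN,\qquad\cV=Z\p_x+\tfrac12Z_x.$$
Thus $\cV=Z^{1/2}\p_xZ^{1/2}$ is the direct sum of $n$ scalar pencils with $f=1$. Call a column, or a diagonal operator, \emph{decoupled} if its $i$-th entry involves only $u^i$ and its $x$-derivatives. For a decoupled object, a hat means that $\p_x$ is replaced by $H_i^{-1}\p_x$ throughout the $i$-th entry. We claim that
\begin{equation}\label{base}
\cL\om_\la\cL^\dagger=\hat\cV H^{-1}.
\end{equation}
By \eqref{orth}, $(1-Z_x\p_x^{-1}\Gamma)Z^{1/2}O^T=(1+2\cV\p_x^{-1}\Gamma^T)Z^{1/2}$. Hence
$$H\cL\om_\la\cL^\dagger H=\cV+2\cV\p_x^{-1}\big(\Gamma^T\p_x+\p_x\Gamma+2\Gamma^T\cV\Gamma\big)\p_x^{-1}\cV .$$
By \eqref{riccati}, the operator in parentheses is $(\Gamma+\Gamma^T+2\Gamma^TZ\Gamma)(\p_x+Z_x\Gamma)=0$. Since $\hat\cV=H^{-1}\cV$, this proves \eqref{base}.

\emph{Step 2: vector fields.} To a decoupled vector field $Y=\p_x\Phi$ associate the local vector field
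$$\tilde Y=\hat Y+\langle\psi\rangle\cD u,\qquad\psi=\Gamma\hat\Phi.$$
By \eqref{riccati}, $\tilde Y(H_j)=\p_x\psi_j$. It follows that, for every decoupled operator $P$,
\begin{equation}\label{hat}
\tilde Y(\hat P)=\widehat{Y(P)}+[\langle\psi\rangle\cD,\hat P],
\end{equation}
since this holds for functions of $u$ and for $\p_x$. For a decoupled column $F$ we have $(\hat F)'=\widehat{F'}\cL+\langle\cD\hat F\rangle\cN$; this follows by induction on $s$ for $F=\p_x^su$, and then by the chain rule. Setting $\cX=\widehat{Y'}+\langle\psi\rangle\cD$, we obtain
$$\tilde Y'=\cX\cL+\langle\tilde Y(\cD u)\rangle\cN+\langle\cD u\rangle\psi'.$$
The Fr\'echet derivative of $\tilde Y(H_j)=\p_x\psi_j$ gives $\tilde Y(\cN)+\cN\tilde Y'=\psi'$. Together these two identities yield $\tilde Y(\cL)+\cL\tilde Y'=\cX\cL$.

Suppose now that a bivector $\Pi$ satisfies $\cL\Pi\cL^\dagger=\hat PH^{-1}$, with $P$ decoupled. Then
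\begin{equation}\label{step}
\cL(\Lie_{\tilde Y}\Pi)\cL^\dagger=\tilde Y(\hat PH^{-1})-\cX\hat PH^{-1}-\hat PH^{-1}\cX^\dagger=\widehat{\Lie_YP}\,H^{-1}.
\end{equation}
The last equality uses \eqref{hat} and the rule $(\hat A)^\dagger=H\widehat{A^\dagger}H^{-1}$. The terms containing $\psi$ add up to $\hat P\big(\cD\langle\psi\rangle-\langle\psi\rangle\cD-\langle\cD\psi\rangle\big)H^{-1}=0$.

\emph{Step 3: the deformation.} Take as the $i$-th entry of $Y$ the field $Y^-$ of the scalar pencil with $f=1$ and central invariant $c_i$. It is a total derivative, because the $F_k$ are, and brackets and projections preserve this property. All terms of $\Phi$ have odd degree, so $\tilde Y$ is real. Let $\cV+\sum\ep^{2k}P_k$ be the direct sum of the scalar pencils $\Pi_\la[c_i]$. By \eqref{base} and \eqref{step},
$$\exp(\tilde Y)\om_\la=\om_\la+\sum_{k\ge1}\ep^{2k}\cL^{-1}\hat P_kH^{-1}(\cL^{-1})^\dagger .$$
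The left side is a local Poisson bivector. The right side shows that it is a reduced pencil. On constant loops $\cL=1$, so $A_1^{ii}=3c_iH_i^{-4}$ and the central invariants are the $c_i$. Finally, $e$ annihilates $H$ and the coefficients of $\cL$. So the bound follows from Theorem \ref{rkdv}(a) with $n=1$.
\end{proof}

\begin{proof}[Proof of (b)]
We prove the first assertion for all $m\ge0$. This implies the second. Indeed, if the second failed, $T(\Pi_\la)$ would have constant central invariants $a$ and finitely many terms, all $e$-invariant. It would then satisfy \eqref{slope} with $\sigma=-1$.

Let $\la=\Lambda_i(u,s)=u^i+\sum_{k\ge1}\Lambda_{i,k}s^k$ be the solution of $w_i=-s$. We have $\Lambda_{i,1}=f^i$ and $e(\Lambda_{i,k})=0$. Write $\Lambda_i'=\p_s\Lambda_i$, and take $d\Lambda_i$ at fixed $s$. At $\la=\Lambda_i$, implicit differentiation and \eqref{eik} give
\begin{equation}\label{HJ}
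dw_i=d\Lambda_i/\Lambda_i',\qquad g_\la(d\Lambda_i,d\Lambda_i)=-s(\Lambda_i')^2,\qquad d\Lambda_i(e)=1.
\end{equation}

\emph{Step 1: reduction to polynomial $\Lambda_i$.} By \eqref{trace},
$$\Lie_e^{km}S_k=(km)!\,3^k\sum_ia_i^k\Lambda_{i,k}.$$
Thus, for generic $a$, we have $\nu_k=km$ whenever some $\Lambda_{i,k}\not\equiv0$. If this happens for infinitely many $k$, we are done. Assume therefore that all the $\Lambda_i$ are polynomials in $s$.

\emph{Step 2: two non-orthogonal branches.} Take $u\in U$, and $\la_0\in\C$ different from the $u^l$ and from the critical values of the $\Lambda_l(u,\cdot)$. Choose roots $s_l$ of $\Lambda_l=\la_0$, and put $\theta_l=d\Lambda_l(u,s_l)$. By \eqref{HJ} these covectors are not null for $g_{\la_0}$. We claim that, for some such choice and some $i\ne j$,
$$\Theta:=\frac{4\,g_{\la_0}(\theta_i,\theta_j)^2}{g_{\la_0}(\theta_i,\theta_i)\,g_{\la_0}(\theta_j,\theta_j)}\ne0 .$$
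Otherwise the $\theta_l$ always form an orthogonal basis. Then $\theta_i$ is determined by the other $\theta_l$ and by $\theta_i(e)=1$, so it does not depend on the choice of $s_i$. By \eqref{HJ}, $s(\Lambda_i')^2$ is constant on the generic fibres of $\Lambda_i$, so it is a polynomial in $\Lambda_i$. If $\Lambda_i$ has degree $N$, then $N$ divides $2N-1$, and $N=1$. Hence $w_i=z_i/f^i$ and the $dw_i$ are orthogonal, so the pencil is split. This proves the claim.

Fix data with $\Theta\ne0$, and assume that all $a_l\ne0$. We show that \eqref{slope} implies
\begin{equation}\label{integer}
\Theta\,a_i/a_j\in\mathbb Z,
\end{equation}
which is false for generic $a$.

\emph{Step 3: the Lie algebra on the kernel.} For covectors $\xi(x),\zeta(x)$ put
$$[\xi,\zeta]=\frac{\delta}{\delta u}\int\xi\cdot\Pi_\la\zeta\,dx,$$
evaluated at a constant loop. Apply the Jacobi identity of $\Pi_\la$ to linear functionals. It expresses $\Pi_\la[\xi,\zeta]$, and the Jacobiator of $[\cdot,\cdot]$, as sums of polydifferential terms, each containing $\Pi_\la$ applied to one of the arguments. The failure of the bracket to be covariant under a Miura transformation or a change of coordinates has the same form. So $[\cdot,\cdot]$ is an invariantly defined Lie bracket on the kernel of $\Pi_\la$. We use it on covectors $\xi{\rm e}^{px}$, where these statements are identities between symbols.

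For the model \eqref{model}, in the coordinates of Lemma \ref{period}, the bracket is
$$[\xi,\zeta]=\tfrac12\big(\xi(v_i)\,\zeta(v_i)_x-\xi(v_i)_x\,\zeta(v_i)\big)\,dw_i,$$
and at $\la=\la_i$ the kernel of $\pi$ is spanned by $dw_i$. Now let $\Pi_\la$ be our reduced pencil. Let $\xi_i$ be the $i$-th column of the adjugate of $\pi(\la_i,q)$, which is even in $q$ and nonzero at $q=0$. Put $\xi_i^\pm=\xi_i{\rm e}^{\pm px}$. The pencil is equivalent to the model over $K_i^+$, and Miura transformations act trivially on constant covectors. Hence, at $\la=\la_i$ and $s=3c_i(\la_i)q^2$, formula \eqref{HJ} gives
\begin{equation}\label{sl2}
s\Lambda_i'\,[\zeta,\xi_i^\pm]=\mp\frac p2\,g_\la(\zeta,d\Lambda_i)\,\xi_i^\pm,\qquad
[\xi_i^+,\xi_i^-]=\kappa_i\,d\Lambda_i
\end{equation}
for every constant covector $\zeta$. Here $\kappa_i=[\xi_i^+,\xi_i^-](e)$ is $p$ times a unit of $\cO[[q]]$. The same holds with $j$ in place of $i$.

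\emph{Step 4: rescaling.} A function of finite $e$-degree is a polynomial in $t$ along the line $u+te$. Restrict all coefficients to this line, and substitute
$$t=\tau^{-2},\qquad\ep=\tau^m,\qquad\la=t+\ell,$$
with a formal variable $\tau$. By \eqref{slope}, the coefficients of $\ep^{2k}P^{(2k)}$ and all their $u$-derivatives become Laurent polynomials in $\tau$ of order at least $2k(m-\sigma)-2\rho$. This tends to infinity with $k$. Therefore the symbols in Step 3 become Laurent series in $\tau$ whose coefficients are \emph{polynomials} in $\ell$ and in the wave numbers. In particular, they can be evaluated at wave numbers in $\C[[\tau]]$.

By Lemma \ref{disp}, the root $\la_i$ becomes $t+\ell_i(p)$, where
$$\ell_i=\Lambda_i\big(u,\,3\tau^{2m}c_i(\tau^{-2}+\ell_i)\,p^2\big).$$
Since $\Lambda_i$ is a polynomial, iteration gives $\ell_i\in\C[p][[\tau]]$ and $\ell_i\equiv\Lambda_i(u,3a_ip^2)$ modulo $\tau$. So the relations \eqref{sl2} are identities in $\C[p]((\tau))$. By Weierstrass preparation, a nonzero element of this ring has finitely many zeros in $\C[[\tau]]$.

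Take $\ell\in\la_0+\tau\C$. By Hensel's lemma there are $p_i,p_j\in\C[[\tau]]$ with
$$\ell_i(p_i)=\ell_j(p_j)=\ell,\qquad3a_ip_i^2\equiv s_i,\quad3a_jp_j^2\equiv s_j\pmod\tau.$$
Avoiding finitely many $\ell$, we may assume that $\kappa_i(p_i)\ne0$ and $\xi_j(p_j)\ne0$. Since $\det\pi\ne0$ at $p=0$, the kernel
$$\bigoplus_{p\in\C[[\tau]]}\ker(p\,\pi)\,{\rm e}^{px}$$
is a \emph{finite-dimensional} Lie algebra over $\C((\tau))$. By \eqref{sl2} and \eqref{HJ}, the elements $\xi_i^\pm$ and $h=4\,d\Lambda_i/(p_i\Lambda_i')$ span a copy of $\mathfrak{sl}_2$, with $[h,\xi_i^\pm]=\pm2\xi_i^\pm$. So the eigenvalue of $h$ on $\xi_j^+$ is an integer. By \eqref{sl2}, this eigenvalue is congruent modulo $\tau$ to
$$-\frac{2p_j\,g_{\la_0}(\theta_i,\theta_j)}{p_i\,\Lambda_i'(s_i)\,s_j\Lambda_j'(s_j)}.$$
By \eqref{HJ}, its square is $\Theta a_i/a_j$. This proves \eqref{integer}.
\end{proof}

\paragraph{From constant to polynomial central invariants.} By \eqref{leib}, $T(\Pi_\la[c])=\Pi_\la[a]$. So on these pencils $T$ replaces $c$ by $\lim_{t\to\infty}t^{-m}c(u+t)$: it translates $u^i$ and $\la$ by $t$, divides $\ep^2$ by $t^m$, and passes to the limit. The $\cP_k$ are differential operators with $e$-invariant coefficients. Hence this limit is a Poisson pencil whenever $c$ is defined for large arguments and $t^{-m}c(u+t)$ converges with all its derivatives, for some real $m$. This extends $T$, for instance, to rational central invariants. In the opposite direction we have the following.

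\begin{theorem}\label{inverse}
Let $Q_\la$ be a reduced pencil with $\Lie_eQ^{(2k)}=0$ for all $k$, and with central invariants $a_i$. For any polynomials $c_i=a_i(u^i)^m+\dots$ there is a normal form $\Pi_\la$ with central invariants $c$ and $T(\Pi_\la)=Q_\la$.
\end{theorem}
\begin{proof}
By (F2) and \eqref{even}, $Q_\la=\exp(W)\Pi_\la[a]$ with $W=\sum\ep^{2k}W_k$. Both pencils are reduced, so $\Lie_W\om_1=0$. Both have Lie derivative $\om_1$ along $e$, so $\exp(-W)e-e$ preserves $\Pi_\la[a]$. If some $[e,W_k]$ were nonzero, the first such would be the leading term of this symmetry, against (F3). Hence $\Lie_eW_k=0$ for all $k$.

By (F1), $W_k$ is the Hamiltonian field of a local functional $J_k$. Integrating the coefficients of its density along $e$, on the convex set $U$, we find $\tilde J_k$ with $\Lie_e^{km}\tilde J_k=(km)!\,J_k$. Its Hamiltonian field $\tilde W_k$ satisfies $\Lie_e^{km}\tilde W_k=(km)!\,W_k$. Put
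$$\Pi_\la=\exp\Big(\sum_k\ep^{2k}\tilde W_k\Big)\Pi_\la[c].$$
This pencil is reduced and has central invariants $c$.

The derivation $\nabla=\Lie_e+\p_\la$ annihilates $\om_\la$. By the Leibniz rule, the series whose $\ep^{2k}$-term is annihilated by $\nabla^{km+1}$ are closed under the Schouten bracket. Applying $\nabla^{km}/(km)!$ termwise is a homomorphism on them. Hence $\Pi_\la$ is a normal form, and $T(\Pi_\la)=\exp(W)\Pi_\la[a]=Q_\la$.
\end{proof}

If the new central invariants are to be $a_ib(u^i)$, for a single polynomial $b$, there is a more direct construction, which needs neither exactness nor semisimplicity. Its proof is a nonlinear version of an argument in \cite{LZ2}.

\begin{proposition}
Let $\om_\la+\sum\ep^{2k}Q^{(2k)}$ be a reduced deformation of any pencil of hydrodynamic type with nondegenerate $g_1$, and let $b$ be a polynomial. A Miura transformation with coefficients polynomial in $\la$ takes
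$$\om_\la+\sum_{k\ge1}\ep^{2k}b(\la)^kQ^{(2k)}$$
to a reduced Poisson pencil. In the semisimple case, this operation multiplies the $i$-th central invariant by $b(u^i)$.
\end{proposition}
\begin{proof}
The displayed bivector is Poisson for each $\la$. Suppose that its terms of orders $\ep^2,\dots,\ep^{2k-2}$ have been made independent of $\la$, and that the next term is $\sum_{j\le N}\la^jR_j$ with $N\ge1$. The Jacobi identity gives $[\om_1,R_N]=0$, so $R_N=\Lie_Y\om_1$ by (F1). The transformation $\exp(\ep^{2k}\la^{N-1}Y)$ lowers $N$, and we conclude by induction. These transformations multiply $\det\pi$ by a unit. So the new roots solve the old equation with $q^2$ replaced by $b(\la)q^2$, which gives the central invariants.
\end{proof}

\section{Deformations of homogeneous Poisson pencils}\label{sec6}
Let $\om_\la$ be homogeneous. The central invariants need no longer be homogeneous, nor have a common degree.

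\begin{theorem}
\begin{enumerate}
\item[(a)] Assume that $0\notin I_i$ for all $i$, and that $c_i=\sum_{D\in M}|u^i|^Dc_{i,D}(\log|u^i|)$, where $M\subset\C$ is finite and the $c_{i,D}$ are polynomials of degree at most $l$. Then the terms of $\Pi_\la[c]$ satisfy
$$\prod_{\nu\in kM}\big(\Lie_E-(k+1)(d-1)-\nu\big)^{kl+1}P^{(2k)}=0.$$
Conversely, if a nonzero polynomial in $\Lie_E$ annihilates $P^{(2)}$ in some reduced pencil, then the central invariants have this form.
\item[(b)] Suppose that $\om_\la$ is also exact, and that the $c_i$ are polynomials of degree at most $m$. Then the terms of $\Pi_\la[c]$ decompose as $P^{(2k)}=\sum_{j=0}^{km}P_{k,j}$, with
$$\Lie_EP_{k,j}=[(k+1)(d-1)+j]P_{k,j},\qquad\deg_eP_{k,j}\le j.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Apply \eqref{equiv} with $V=E$ and $\kappa=d-1$. In the variables $\log|u^i|$, the field $E$ acts on $c$ by differentiation. So (a) follows as in Theorem \ref{exact}, using $E(f^i)=d\,f^i$ for the converse. For (b), expand $c$ in monomials. Let $P_{k,j}$ collect the terms of $\cP_k(c,\dots,c)$ in which the degrees of the arguments add up to $j$, and use \eqref{equiv} and \eqref{leib}.
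\end{proof}

The homogeneous normal form of \cite{AL} is the case $M=\{D\}$, $l=0$. Part (b) applies to the pencil of any semisimple Frobenius manifold.

\section{Conclusions}\label{sec7}
The structures found in \cite{AL} come from a single fact: a deformation can be chosen so that its $k$-th term is a natural $k$-linear function of the central invariants. This is why no finiteness condition on them is needed.

The optimal bound in terms of $n$, $m$ and $k$ is now known, and so is the optimal growth rate for each exact semisimple pencil with generic central invariants. We have not computed every $\nu_k$ for every non-split pencil. Nor have we listed the exceptional central invariants for which the growth is slower. Theorem \ref{rkdv} shows that such exceptions exist, and that they depend on the lower coefficients of the $c_i$ as well as on the leading ones.

\end{document}
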